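\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Div}{{\rm div\,}}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy inequality for the critical drift]{A short proof of the intrinsic Hardy inequality for the fractional Kolmogorov operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality, fractional Laplacian, critical drift, convexity}

\subjclass[2020]{46E35 (primary), 26D10, 35R11 (secondary)}

\begin{abstract}
We give a short proof of Kinzebulatov's Hardy inequality for the fractional Laplacian on the torus with an attracting drift of critical strength. It uses the convexity of the exponential function and the Fourier transform of the Riesz kernel, and does not pass through $L^p$ inequalities.
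\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and $1<\alpha<2$. This note concerns the Kolmogorov operator
\begin{equation}
\tag{$\star$}
\Lambda=A+b\cdot\nabla, \qquad A:=(-\Delta)^{\frac{\alpha}{2}},
\end{equation}
on the torus $\Pi^d=\mathbb R^d/4\mathbb Z^d$. Here $b$ is a vector field, fixed once and for all, which is smooth on $\Pi^d\setminus\{0\}$ and is given in the unit ball $B_1$ by
\begin{equation}
\tag{$\star\star$}
b(x)=\nu_\star\frac{x}{|x|^\alpha}, \qquad \nu_\star:=2^{\alpha-1}\frac{\Gamma(\frac{\alpha}{2})\Gamma(\frac{d}{2})}{\Gamma(\frac{d-\alpha}{2})}.
\end{equation}
The Euclidean operator with coupling constant $\nu<\nu_\star$ was studied in \cite{KSS}. At the critical value $\nu_\star$, Kinzebulatov \cite{K} found a Hardy inequality with the test function $e^u$ (Theorems \ref{thm1} and \ref{thm2} below), and applied it to the equation $(\lambda+\Lambda)u=f$. Our purpose is to give a simpler proof of this inequality.

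We first recall the earlier argument. Throughout, $\langle f\rangle$ is the integral of $f$ and $\langle f,g\rangle:=\langle fg\rangle$.

\begin{enumerate}
\item[(a)] Bogdan, Jakubowski, Lenczewska and Pietruska-Pa\l uba \cite{BJLP} proved the sharp $L^p$ Hardy inequality on $\mathbb R^d$ by means of a ground state representation (for $p=2$ see \cite{FLS,BDK}). For $f\geq 0$ and a suitable power $h=|x|^{-\beta}$, their representation gives
\begin{equation}
\label{Lp}
\Big\langle \frac{p-1}{p}\,\frac{Ah}{h}+\frac1p\,\frac{Ah^{p-1}}{h^{p-1}},\,f^p\Big\rangle\leq\langle Af,f^{p-1}\rangle .
\end{equation}
A version for general superharmonic $h$ on discrete spaces is in \cite{BGKS}.

\smallskip

\item[(b)] The proof in \cite{K} carries this argument over to the torus, substitutes $f=1+\frac{u}{p}$ and lets $p\uparrow\infty$. For the limit to exist, the error caused by periodization has to be $O(\frac1p)$. This requires a family of periodic weights and heat kernel estimates that track the exponent of the weight. The mollified drifts require a further pointwise estimate.
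\end{enumerate}

We work with $e^u$ from the start. For smooth $u$ and smooth $h>0$, put $v=u-\log h$. Convexity gives $e^vAv\geq Ae^v$, so
\begin{equation}
\label{key}
\langle Au,e^u\rangle-\langle A\log h,e^u\rangle=\langle e^vAv,h\rangle\geq\langle Ae^v,h\rangle=\langle e^v,Ah\rangle .
\end{equation}
We would therefore like to have $Ah\geq 0$ and $A\log h=\Div b$. On $\mathbb R^d$ the Riesz kernel $h=|x|^{\alpha-d}$ has both properties, and the second one holds exactly for the coupling constant $\nu_\star$. On the torus both hold up to smooth errors. Since there is only one function $h$ and no parameter $p$, the size of these errors does not matter.

\subsection{Main results}
From now on integrals $\langle\,\cdot\,\rangle$ are over $\Pi^d$, and $L^p=L^p(\Pi^d)$, $C^\infty=C^\infty(\Pi^d)$. The functions $u$ are real-valued. As in \cite{K}, we do not indicate the dependence of constants on the fixed choice of $b$ outside $B_1$.

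\begin{theorem}[A priori inequality, {\cite[Theorem 1]{K}}]
\label{thm1}
There is a constant $c=c(d,\alpha)$ such that
\begin{equation}
\label{hardy}
\big|\langle b\cdot\nabla u,e^u\rangle\big|\leq\langle Au,e^u\rangle+c\langle e^u\rangle, \qquad u\in C^\infty .
\end{equation}
The inequality remains true, with the same $c$, if $b$ is replaced by $\mu\ast b$ for any Borel probability measure $\mu$ on $\Pi^d$. In particular, it holds for
$$
b_\varepsilon=e^{-\varepsilon(-\Delta)^{\frac{\alpha_1}{2}}}b, \qquad \varepsilon>0,\quad 0<\alpha_1\leq 2.
$$
\end{theorem}

\begin{theorem}[A posteriori inequality, {\cite[Theorem 2]{K}}]
\label{thm2}
Let $\lambda>0$. The operator
$$
T=(\lambda+A)^{-\frac12}\,b\cdot\nabla(\lambda+A)^{-\frac12},
$$
defined on $C^\infty$, extends to a bounded operator on $L^2$. If $u\in L^\infty$ and $A^{\frac12}u\in L^2$, then $A^{\frac12}e^u\in L^2$ and, with $c$ as in Theorem \ref{thm1},
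\begin{equation}
\label{hardy2}
\big|\big\langle T(\lambda+A)^{\frac12}u,(\lambda+A)^{\frac12}e^u\big\rangle\big|\leq\big\langle A^{\frac12}u,A^{\frac12}e^u\big\rangle+c\langle e^u\rangle .
\end{equation}
\end{theorem}

\subsection{Remarks}
1.~These statements are slightly stronger than those of \cite{K}. There it is assumed that $\alpha_1\leq d-\alpha$ and $\lambda\geq\lambda_{d,\alpha}$, and $c$ may depend on $\alpha_1$.

2.~The inequality $Ae^v\leq e^vAv$ is a case of the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}. Estimate \eqref{key} is a relative entropy form of the classical supersolution method. Formally, it is the limit of \eqref{Lp}, divided by $p-1$, as $p\downarrow1$ with $f=e^u$. We claim no novelty for it as an abstract principle. Our point is that, applied to the Riesz kernel, it gives Theorem \ref{thm1} directly. No Hardy inequality is used in the proofs.

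3.~In \cite{K} the boundedness of $T$ is derived by Stein's interpolation. One endpoint estimate there involves the operator $(\lambda+A)^{-1}\Div b$, which can be bounded on $L^2$ only if $\Div b\in L^2$, that is, if $d>2\alpha$. We use Schur's test instead, with the weight familiar from proofs of the $L^2$ Hardy inequality, and this covers all $d\geq2$. The approximation in Step 2 of Section \ref{sect4} is the same as in \cite{K}.

\section{Notation and auxiliary results}

1.~Let $\mathbb L=\frac{\pi}{2}\mathbb Z^d$. We write
$$
\hat F(k)=\int_{\Pi^d}F(x)e^{-ik\cdot x}dx\quad(k\in\mathbb L), \qquad \mathcal FF_0(\xi)=\int_{\mathbb R^d}F_0(x)e^{-i\xi\cdot x}dx\quad(\xi\in\mathbb R^d),
$$
and extend both transforms to distributions. The operator $A$ acts on distributions on $\Pi^d$ by $\widehat{AF}(k)=|k|^\alpha\hat F(k)$. It is symmetric and commutes with translations. The notation $a(k)\simeq a'(k)$ means that $a(k)-a'(k)=O(|k|^{-N})$ for every $N$ as $|k|\to\infty$. Thus $F\in C^\infty$ if and only if $\hat F(k)\simeq0$.

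We fix an approximate identity $0\leq\rho_n\in C^\infty$ with $\langle\rho_n\rangle=1$.

\medskip

2.~Define $a_{d,\alpha}>0$ by $a_{d,\alpha}\int_{\mathbb R^d}(1-\cos k\cdot z)|z|^{-d-\alpha}dz=|k|^\alpha$. Expanding in Fourier series gives the standard formulas
\begin{align}
Af(x)&=a_{d,\alpha}\,{\rm p.v.}\int_{\mathbb R^d}\frac{f(x)-f(x+z)}{|z|^{d+\alpha}}\,dz, && f\in C^\infty, \label{levy}\\
\|A^{\frac12}f\|_2^2&=\frac{a_{d,\alpha}}{2}\int_{\mathbb R^d}\frac{\|f-f(\cdot+z)\|_2^2}{|z|^{d+\alpha}}\,dz, && f\in L^2. \label{form}
\end{align}
Since $e^s-e^t\leq e^s(s-t)$ for real $s,t$, formula \eqref{levy} gives
\begin{equation}
\label{convex}
Ae^v\leq e^vAv \qquad \text{for real } v\in C^\infty .
\end{equation}

\medskip

3.~We use the Fourier transform of the Riesz kernel \cite[Ch.\,V, \S1.1]{St}: for $0<\beta<d$,
\begin{equation}
\label{riesz}
\mathcal F|x|^{-\beta}=\gamma_\beta|\xi|^{\beta-d}, \qquad \gamma_\beta:=2^{d-\beta}\pi^{\frac d2}\frac{\Gamma(\frac{d-\beta}{2})}{\Gamma(\frac\beta2)}>0 .
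\end{equation}
As $\beta\downarrow0$, we have $\beta^{-1}(|x|^{-\beta}-1)\to-\log|x|$ as tempered distributions, and
$$
\beta^{-1}\gamma_\beta\to2^{d-1}\pi^{\frac d2}\Gamma(\tfrac d2)=\nu_\star\gamma_\alpha .
$$
Since $\mathcal F1$ is supported at the origin, it follows that
\begin{equation}
\label{log}
\mathcal F(-\log|x|)=\nu_\star\gamma_\alpha|\xi|^{-d} \qquad\text{on } \mathbb R^d\setminus\{0\}.
\end{equation}

\medskip

4.~The following standard observation transfers these formulas to the torus.

\begin{lemma}
\label{transfer}
Let $F_0$ be one of the functions $|x|^{-\beta}$ $(0<\beta<d)$, $\log|x|$, $x_j|x|^{-\alpha}$. If $F$ is smooth on $\Pi^d\setminus\{0\}$ and $F=F_0$ in $B_1$, then $\hat F(k)\simeq\mathcal FF_0(k)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin. The Fourier coefficients of $\chi F$ are exactly $\mathcal F(\chi F_0)(k)$, so it suffices to consider the two remainders. The function $(1-\chi)F$ is smooth on $\Pi^d$, so its coefficients decay rapidly. The function $G=(1-\chi)F_0$ is smooth on $\mathbb R^d$, and $\Delta^nG=O(|x|^{1-2n})$ at infinity. Hence for every integer $n>\frac{d+1}{2}$ we have $\Delta^nG\in L^1(\mathbb R^d)$, and so $|\xi|^{2n}\mathcal FG$ is bounded and continuous.
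\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first extend \eqref{key} to unbounded $h$.

\begin{proposition}
\label{prop1}
Let $h\in L^1$ satisfy $h\geq m>0$, and $Ah\geq-c_1h$ in the sense of distributions. Then
$$
\langle\log h,Ae^u\rangle\leq\langle Au,e^u\rangle+c_1\langle e^u\rangle, \qquad u\in C^\infty .
$$
\end{proposition}

\begin{proof}
If $h$ is smooth, put $v=u-\log h$. By \eqref{convex} and the symmetry of $A$,
$$
\langle Au,e^u\rangle-\langle\log h,Ae^u\rangle=\langle e^vAv,h\rangle\geq\langle Ae^v,h\rangle=\langle e^v,Ah\rangle\geq-c_1\langle e^u\rangle .
$$
In general, apply this to the smooth functions $h_n=\rho_n\ast h$, which also satisfy $h_n\geq m$ and $Ah_n\geq-c_1h_n$. We may let $n\to\infty$ because $|\log h_n-\log h|\leq m^{-1}|h_n-h|\to0$ in $L^1$.
\end{proof}

Now fix a positive function $h$, smooth on $\Pi^d\setminus\{0\}$, such that
$$
h(x)=|x|^{\alpha-d} \quad\text{in } B_1 .
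$$
Then $h\in L^1$ and $m:=\inf h>0$. Since $\alpha<d$, the distributional divergence of $b$ is an integrable function. It is smooth away from the origin, and
\begin{equation}
\label{div}
\Div b=(d-\alpha)\nu_\star|x|^{-\alpha} \quad\text{in } B_1 .
\end{equation}

\begin{proposition}
\label{prop2}
There are $r_1,r_2\in C^\infty$ such that
$$
Ah=\gamma_{d-\alpha}\delta_0+r_1, \qquad \Div b=A\log h+r_2 .
$$
\end{proposition}

\begin{proof}
In $B_1$ we have $\log h=-(d-\alpha)\log|x|$. Lemma \ref{transfer}, together with \eqref{riesz}, \eqref{log} and \eqref{div}, gives
$$
|k|^\alpha\hat h(k)\simeq\gamma_{d-\alpha}, \qquad |k|^\alpha\,\widehat{\log h}(k)\simeq(d-\alpha)\nu_\star\gamma_\alpha|k|^{\alpha-d}\simeq\widehat{\Div b}(k). \qedhere
$$
\end{proof}

We can now prove \eqref{hardy}. Integration by parts gives $\langle b\cdot\nabla u,e^u\rangle=-\langle\Div b,e^u\rangle$. By Proposition \ref{prop2}, $Ah\geq-c_1h$ with $c_1=m^{-1}\|r_1\|_\infty$. Hence, by Proposition \ref{prop1},
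$$
\langle\Div b,e^u\rangle=\langle\log h,Ae^u\rangle+\langle r_2,e^u\rangle\leq\langle Au,e^u\rangle+\big(c_1+\|r_2\|_\infty\big)\langle e^u\rangle .
$$
For the opposite sign, \eqref{div} shows that $\Div b\geq-c_2$ on $\Pi^d$ for some constant $c_2$. Also $\langle Au,e^u\rangle\geq\langle Ae^u\rangle=0$ by \eqref{convex}. Thus
$$
-\langle\Div b,e^u\rangle\leq\langle Au,e^u\rangle+c_2\langle e^u\rangle ,
$$
and \eqref{hardy} holds with $c=\max\{c_1+\|r_2\|_\infty,\,c_2\}$.

Finally, let $\mu$ be a probability measure and put $u_z=u(\cdot+z)$. By Fubini's theorem,
$$
\langle(\mu\ast b)\cdot\nabla u,e^u\rangle=\int_{\Pi^d}\langle b\cdot\nabla u_z,e^{u_z}\rangle\,\mu(dz).
$$
The right-hand side of \eqref{hardy} is the same for $u_z$ as for $u$, so it bounds the modulus of this average. This applies to $b_\varepsilon$, since for $0<\alpha_1\leq2$ the operator $e^{-\varepsilon(-\Delta)^{\alpha_1/2}}$ is convolution with a probability measure, namely a periodized stable law. \hfill\qed

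\section{Proof of Theorem \ref{thm2}}
\label{sect4}

\textit{Step 1.}~We show that $T$ is bounded. Put $[k]=1+|k|$. By \eqref{riesz}, $\mathcal F(x_j|x|^{-\alpha})=i\gamma_\alpha\partial_j|\xi|^{\alpha-d}$, so Lemma \ref{transfer} gives $|\hat b(k)|\leq C[k]^{\alpha-1-d}$. For $f\in C^\infty$ we have $\widehat{Tf}(k)=\sum_{l\in\mathbb L}t_{kl}\hat f(l)$, where
$$
t_{kl}=\frac{4^{-d}\,i\,\hat b(k-l)\cdot l}{(\lambda+|k|^\alpha)^{\frac12}(\lambda+|l|^\alpha)^{\frac12}}, \qquad |t_{kl}|\leq C[k]^{-\frac\alpha2}[k-l]^{\alpha-1-d}[l]^{1-\frac\alpha2}.
$$
Here $C$ may depend on $\lambda$. For $\alpha-1<s<d$,
\begin{equation}
\label{sum}
\sum_{l\in\mathbb L}[k-l]^{\alpha-1-d}[l]^{-s}\leq C_s[k]^{\alpha-1-s}.
\end{equation}
Indeed, the regions $|l|\leq\frac{|k|}{2}$, $\frac{|k|}{2}<|l|\leq2|k|$ and $|l|>2|k|$ contribute at most constant multiples of
$$
[k]^{\alpha-1-d}\sum_{|l|\leq|k|}[l]^{-s}, \qquad [k]^{-s}\sum_{|j|\leq3|k|}[j]^{\alpha-1-d}, \qquad \sum_{|l|>2|k|}[l]^{\alpha-1-d-s},
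$$
respectively, and each of these is $O([k]^{\alpha-1-s})$.

Since $\alpha<d$, we may take $s=\frac{d+\alpha}{2}-1$ and $s=\frac{d+\alpha}{2}$ in \eqref{sum}. This yields
$$
\sum_l|t_{kl}|\,[l]^{-\frac d2}\leq C[k]^{-\frac d2}, \qquad \sum_k|t_{kl}|\,[k]^{-\frac d2}\leq C[l]^{-\frac d2}.
$$
These are the hypotheses of Schur's test. Explicitly, by the Cauchy--Schwarz inequality,
$$
\sum_k|\widehat{Tf}(k)|^2\leq C\sum_k[k]^{-\frac d2}\sum_l|t_{kl}|\,[l]^{\frac d2}|\hat f(l)|^2\leq C^2\sum_l|\hat f(l)|^2 .
$$

\textit{Step 2.}~Let $W=\{f\in L^2 : A^{\frac12}f\in L^2\}$, a Hilbert space with the norm $\|(\lambda+A)^{\frac12}f\|_2$. The bilinear forms
$$
\big\langle T(\lambda+A)^{\frac12}f,(\lambda+A)^{\frac12}g\big\rangle \quad\text{and}\quad \big\langle A^{\frac12}f,A^{\frac12}g\big\rangle
$$
are bounded on $W$. For $f,g\in C^\infty$ they equal $\langle b\cdot\nabla f,g\rangle$ and $\langle Af,g\rangle$. Hence, by Theorem \ref{thm1}, \eqref{hardy2} holds for smooth functions.

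Let $u\in W\cap L^\infty$ and $u_n=\rho_n\ast u$. Then $u_n\to u$ in $W$ and $|u_n|\leq M:=\|u\|_\infty$. The exponential function is Lipschitz on $[-M,M]$. Therefore $e^{u_n}\to e^u$ in $L^2$ and, by \eqref{form}, the sequence $e^{u_n}$ is bounded in $W$. It follows that $e^u\in W$ and $e^{u_n}\to e^u$ weakly in $W$. A bounded bilinear form converges when one argument converges strongly and the other weakly, so \eqref{hardy2} passes from $u_n$ to $u$. \hfill\qed

\end{document}
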